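\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\cP{\mathcal{P}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\RR{\mathbb{R}}
\newcommand\del{\partial}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\eu}{eu}

\begin{document}

\title[Planar Legendrian graphs]{Ribbons and rotation numbers do not classify\\ planar Legendrian graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The main theorem of Lambert-Cole and O'Donnol's \emph{Planar Legendrian graphs} states that a topologically trivial Legendrian graph in $(S^3,\xi_{std})$ is determined by its oriented ribbon and its rotation numbers. We prove two results about this statement. First, it is false: there is an explicit trivalent counterexample with 12 vertices. Second, it holds for graphs lying on a convex sphere, and we give a short proof of this case that uses no bypasses.
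\end{abstract}

\maketitle

\section{Introduction}

A Legendrian unknot in $(S^3,\xi_{std})$ is determined by its Thurston--Bennequin and rotation numbers \cite{EF}. O'Donnol and Pavelescu extended these invariants to Legendrian graphs by evaluating them on each cycle \cite{OP1}. They found that already for the $\Theta$-graph one must also record the oriented {\it Legendrian ribbon} $R_g$ of the embedding $g$ \cite{OP2}. Call an embedding {\it topologically trivial} if its image lies on a smooth 2-sphere. The main theorem of Lambert-Cole and O'Donnol \cite[Theorem 1.2]{LO1} is the following statement.

\begin{itemize}
\item[$(*)$] {\it Two topologically trivial Legendrian embeddings of a planar graph with the same oriented ribbon and the same rotation number on every cycle are Legendrian isotopic.}
\end{itemize}

Our aim was to find a simpler proof of $(*)$. This cannot be done at full strength, because $(*)$ is false.

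\begin{theorem}
\label{thrm:counter}
There is a connected, trivalent, planar graph $G$ with 12 vertices that has two topologically trivial Legendrian embeddings $g,g'$ with the same oriented ribbon and the same rotation invariant, but which are not Legendrian isotopic.
\end{theorem}

A large part of $(*)$ survives. Let $\Sigma$ be a sphere that contains a Legendrian graph and is tangent to $\xi_{std}$ at its vertices. Write $\tw(e,\Sigma)\in\frac12\ZZ$ for the twisting of the contact planes along an edge $e$, relative to $\Sigma$. Let $\cP_0$ be the class of embeddings for which $\Sigma$ can be chosen with $\tw(e,\Sigma)\le 0$ for all $e$. These are the graphs that lie on a convex sphere.

\begin{theorem}
\label{thrm:convex}
Let $g_0,g_1$ be Legendrian embeddings of a connected planar graph, with the same oriented ribbon and the same rotation invariant. If $g_0\in\cP_0$, then $g_0$ and $g_1$ are Legendrian isotopic.
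\end{theorem}

An edge stabilization lowers $\tw(e,\Sigma)$ by one, so $(*)$ is always true stably.

\begin{corollary}
Two embeddings as in $(*)$ become Legendrian isotopic once each edge with $\tw(e,\Sigma)>0$ is stabilized $\lceil\tw(e,\Sigma)\rceil$ times, with the same signs in both.
\end{corollary}

The two consequences drawn from $(*)$ in \cite[Theorem 1.1 and Corollary 1.3]{LO1} also fail.

\begin{theorem}
\label{thrm:nonsimple}
\begin{enumerate}
\item There is a counterexample to $(*)$ that is trivalent and 3-connected.
\item For every $n$, some connected planar graph has $2^n$ pairwise nonisotopic trivial Legendrian embeddings with the same oriented ribbon and rotation invariant.
\end{enumerate}
\end{theorem}

\subsection{Discussion}

Theorem \ref{thrm:convex} is the case treated in \cite[\S\S 3.1--3.2]{LO1}. For graphs with all twisting numbers equal to $-\frac12$, K\'alm\'an and Mathews classify the tight contact structures on the complement \cite{KM}. Both arguments move dividing curves by sequences of bypasses. From \cite{LO1} we keep the plan of working one face at a time, and of ruling out the last case by extremal rotation numbers. The simplification is that the dividing set in a face can be exchanged in one step for any other that keeps the dividing curve connected. What remains is a short lemma on chord diagrams, of the kind studied in \cite{Mat}.

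The counterexample follows the pattern of Etnyre and Honda's nonsimple connected sums of knots \cite{EH}. One takes two summands that do not destabilize and have different rotation numbers, and exchanges them. Comparing splitting spheres through a chain of disjoint ones is also their method. The new ingredient is a pair of trivial graphs that can serve as the summands. They are built with the vertex twists of \cite{LO2}, and were suggested by the $K_{2,3}$ example in multicommodity flow theory \cite{OS}.

The argument of \cite{LO1} for graphs outside $\cP_0$ appears to break at its Lemma 3.13, which makes trivial bypasses disjoint from the positively twisted edges. Together with Lemma 3.6 of that paper, it would destabilize an edge crossing the dividing curve three times. Yet the $\Theta$-graph of \cite{LO2} with twisting numbers $(\frac12,-\frac32,-\frac32)$ has no destabilization, since each edge lies on an unknot with $\tb=-1$. Our proofs do not depend on this diagnosis, and use no result of \cite{LO1,LO2}.

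The classification of $\Theta$-graphs in \cite{LO2} relies on $(*)$. Our examples do not contradict it, but Theorem \ref{thrm:convex} does not cover all $\Theta$-graphs.

\begin{question}
For which planar graphs is $(*)$ true? Does it hold for all graphs without a $K_4$ minor?
\end{question}

\subsection{Organization}

Section \ref{sec:background} collects the standard facts that we use. Section \ref{sec:botany} contains the proofs of Theorems \ref{thrm:convex} and \ref{thrm:counter}, which are independent of each other. Theorem \ref{thrm:nonsimple} is proved in Section \ref{sec:simple}.

\section{Background}
\label{sec:background}

\subsection{Contact geometry}

We write $\xi=\xi_{std}$, given on $\RR^3\subset S^3$ by $dz-y\,dx$. Contactomorphisms preserve coorientations. Corners of Legendrian curves are tacitly rounded. For an oriented front in the $xz$-plane,
\[\tb=\text{writhe}-\tfrac12\#\{\text{cusps}\},\qquad \rot=\tfrac12\big(\#\{\text{down cusps}\}-\#\{\text{up cusps}\}\big).\]
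A crossing is positive exactly when both strands point in the same horizontal direction.

Normalize the HOMFLY polynomial by $v^{-1}P(L_+)-vP(L_-)=zP(L_0)$ and $P(\text{unknot})=1$. Let $d(L)$ be the lowest power of $v$ in $P(L)$. Every Legendrian knot $K$ satisfies \cite{FT}
\begin{equation}
\label{eq:homfly}
\tb(K)+|\rot(K)|\le d(K)-1.
\end{equation}
For the unknot this is Bennequin's inequality $\tb+|\rot|\le-1$.

The next theorem combines the uniqueness of the tight 3-ball with the connectedness of the contactomorphism group of $S^3$.

\begin{theorem}[Eliashberg \cite{Eli}]
\label{thrm:ball}
Any two contact embeddings of a compact contact 3-ball into $(S^3,\xi)$ differ by a contact isotopy of $S^3$.
\end{theorem}

\subsection{Convex surfaces}
\label{sub:convex}

The facts in this subsection are from \cite{Gir,Kan,Hon}. A generic sphere $\Sigma\subset S^3$ is convex. It then has a neighborhood $\Sigma\times\RR$ with an {\it invariant} contact form $\alpha=\beta+u\,dt$, where $\beta$ and $u$ are defined on $\Sigma$. The contact condition is
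\begin{equation}
\label{eq:contact}
u\,d\beta+\beta\wedge du>0,
\end{equation}
which away from $u=0$ says that $d(\beta/u)>0$. The {\it dividing set} $\Gamma=\{u=0\}$ separates the regions $\Sigma_\pm=\{\pm u>0\}$. It is connected because $\xi$ is tight. By changing $u$, one can slide $\Gamma$ along the leaves of the characteristic foliation $\ker\beta$.

Suppose that $\Sigma$ contains a Legendrian graph and that $\tw(e,\Sigma)\le0$ for all edges. Then $\Sigma$ can be made convex in two steps: put it in standard form near the graph, and then perturb it generically away from the graph (as in \cite[Proposition 3.1]{Hon}). The curve $\Gamma$ crosses a leaf of the graph once if that leaf joins singular points of opposite signs, and misses it otherwise.

We also use one case of the Legendrian realization principle \cite[Theorem 3.7]{Hon}. Let $c$ be an embedded arc with its interior in $\Sigma_+$ and its ends transverse to $\Gamma$. Then an isotopy of $\Sigma$ in $\Sigma\times\RR$, fixing $\Gamma$ and staying transverse to $\del_t$, makes $c$ Legendrian. The contact planes contain $\del_t$ only at the ends of $c$, and they make half a left-handed turn relative to $\del_t$ along $c$.

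Finally, we need Giroux's flexibility in the following form.

\begin{lemma}
\label{lemma:giroux}
Let $\alpha=\beta+u\,dt$ be an invariant contact form on $\Sigma\times\RR$.
\begin{enumerate}
\item If $\alpha'=\beta'+u'dt$ is another one with the same regions $\Sigma_\pm$, the two contact structures are contactomorphic. If a graph in $\Sigma\times\{0\}$ is Legendrian for both, and $\beta=\beta'=0$ at its vertices, the contactomorphism preserves each vertex and each edge.
\item Let $\Delta\subset\Sigma$ be a disk whose boundary meets $\Gamma$, transversely. Let $\Gamma'$ be a simple closed curve that differs from $\Gamma$ only in the interior of $\Delta$. Then $\Gamma'$ is the dividing set of an invariant contact form that equals $\alpha$ outside $\Delta\times\RR$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Rescale $\alpha'$ so that $u'=u$. Condition \eqref{eq:contact} is linear in $\beta$, so the segment from $\alpha$ to $\alpha'$ consists of contact forms. Gray's vector field is $\RR$-invariant, hence complete. It is tangent to the edges and zero at the vertices, because $\beta'-\beta$ vanishes on the edges and at the vertices.

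(2) Choose $u'$ cutting out $\Gamma'$, and choose $\beta'$ near $\Gamma'$ with $\beta'\wedge du'>0$ along $\Gamma'$, both extending the given data outside $\Delta$. For small $\epsilon$, the integral of $\beta'/u'$ around each component of $\Delta\cap\{|u'|\ge\epsilon\}$ is large and positive. So $\beta'/u'$ extends over that component with positive differential.
\end{proof}

By (1), every invariant form with connected dividing set defines a contact manifold that embeds in $S^3$.

\subsection{Legendrian ribbon and rotation invariant}

Graphs are finite and connected. The edges of a Legendrian graph leave each vertex in distinct directions. A {\it Legendrian isotopy} is a path of Legendrian embeddings. An ambient contact isotopy, which is the notion used in \cite{LO1}, gives such a path. So our counterexamples hold under either definition.

The ribbon $R_g$ is a thin oriented surface that retracts to the graph and is positively tangent to $\xi$ along it. Two embeddings have {\it the same ribbon} if a smooth ambient isotopy carries one embedding to the other and matches the oriented ribbons. We allow a preliminary Legendrian isotopy near the vertices, though none is needed in Theorem \ref{thrm:counter}. The {\it rotation invariant} $\rot_g$ records the rotation number of each oriented cycle.

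\begin{lemma}
\label{lemma:moser}
Let $\psi$ be an orientation-preserving diffeomorphism between neighborhoods of two Legendrian graphs, with $\psi\circ g_0=g_1$ and $\psi(R_{g_0})=R_{g_1}$ as oriented surfaces. After an isotopy fixing the graph, $\psi$ is a contactomorphism near the graph. Under $\psi$, the global trivializations of $\xi$ on the two sides differ by a class $\delta\in H^1(G;\ZZ)$, and $\delta(\gamma)=\rot_{g_1}(\gamma)-\rot_{g_0}(\gamma)$ for every cycle $\gamma$.
\end{lemma}

\begin{proof}
A contact form and its pullback by $\psi$ have the same cooriented kernel along the graph. So the segment between them is contact nearby, and Gray's vector field vanishes on the graph. The formula for $\delta$ is the definition of the rotation number.
\end{proof}

\section{Botany problem}
\label{sec:botany}

We prove Theorem \ref{thrm:convex} in Subsection \ref{sub:base}. The counterexample takes the rest of the section. We build its two summands in Subsection \ref{sub:prisms}, join them in Subsection \ref{sub:sum}, and show in Subsection \ref{sub:spheres} that the sum remembers their rotation numbers.

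\subsection{Legendrian graphs in $\cP_0$}
\label{sub:base}

A {\it chord diagram} $O$ is a set of $n\ge1$ disjoint properly embedded arcs in a disk, with alternating signs on the complementary regions. Let $\eu(O)$ be the number of positive regions minus the number of negative regions.

\begin{lemma}
\label{lemma:chords}
Let $O_0,O_1$ be chord diagrams in a disk $D\subset S^2$ that agree along $\del D$, including signs, and satisfy $\eu(O_0)=\eu(O_1)$. Then there is a chord diagram in the complementary disk that closes up each of $O_0$ and $O_1$ to a single circle.
\end{lemma}

\begin{proof}
We induct on $n$, the case $n=1$ being clear. Let $n\ge2$. The endpoints cut $\del D$ into $2n$ intervals. Say that a diagram {\it caps} an interval if one of its chords joins the two ends of that interval. No diagram caps two adjacent intervals. So if every interval were capped by $O_0$ or $O_1$, one diagram would cap all the positive intervals and the other all the negative ones. Their values of $\eu$ would then be $n-1$ and $1-n$, which are different.

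Hence some interval, of sign $\sigma$ say, is capped by neither. Join its ends by a short chord outside $D$, and enlarge $D$ to contain this chord. In both diagrams, two chords merge and two regions of sign $-\sigma$ merge. We obtain diagrams with $n-1$ chords and equal values of $\eu$, and the induction applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm:convex}]
Fix a graph $G$ in a sphere $\Sigma$. Consider invariant contact forms $\alpha$ on $\Sigma\times\RR$ with connected dividing set, for which $G$ is Legendrian and $\beta$ vanishes at the vertices. Embedding $\Sigma\times\RR$ in $S^3$ turns $G$ into a Legendrian graph, whose isotopy class we call $L(\alpha)$. If $D\subset\Sigma$ is a disk containing $G$, then $G$ lies in the ball $D\times[-1,1]$. So by Theorem \ref{thrm:ball}, the class $L(\alpha)$ is well defined and depends only on $\alpha|_{D\times\RR}$. In particular:
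\begin{itemize}
\item[$(\dagger)$] {\it changing $\alpha$ over a disk inside one face does not change $L(\alpha)$, as long as the dividing set stays connected.}
\end{itemize}

{\bf Step 1: The two spheres.} The ribbons agree, so there is a diffeomorphism $\phi$ of $S^3$ with $\phi\circ g_0=g_1$ that matches them. By Lemma \ref{lemma:moser} we may take $\phi$ to be a contactomorphism near the graph. Take a sphere through $g_0(G)$ with nonpositive twisting, in standard form near the graph. Make this sphere and its image under $\phi$ convex by perturbations away from the graphs. This gives forms $\alpha_0,\alpha_1$ with $L(\alpha_j)=[g_j]$ and with the same characteristic foliation near $G$. After sliding along leaves, their dividing curves $\Gamma_0,\Gamma_1$ also agree near $G$.

Every face meets $\Gamma_j$, since otherwise Stokes' theorem would contradict $d(\beta/u)>0$. If $\Gamma_j$ misses $G$, there is therefore only one face. In that case $\Gamma_0$ and $\Gamma_1$ are isotopic in it, and Lemma \ref{lemma:giroux}(1) finishes the proof. Otherwise $\Gamma_j$ crosses the boundary of every face.

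{\bf Step 2: Euler numbers.} Let $\Delta$ be a face with a thin collar removed. The vector field directing the characteristic foliation of $\alpha_j$ is a section of the contact planes. Let $w_j$ be its winding number along $\del\Delta$ in the global trivialization of $\xi$. Then $w_j$ is the sum of the indices of its zeros in $\Delta\cap\Sigma_+$, minus the sum in $\Delta\cap\Sigma_-$. The field is transverse to $\Gamma_j$. So by the Poincar\'e--Hopf theorem, $w_j$ equals $\eu(\Gamma_j\cap\Delta)$ plus a term that depends only on the data along $\del\Delta$, and hence not on $j$.

On the other hand, $w_0-w_1=\pm\delta(\del\Delta)$ with $\delta$ as in Lemma \ref{lemma:moser}. We have $\delta=0$, because $\rot_{g_0}=\rot_{g_1}$ and cycles generate $H_1(G)$. Thus $\eu(\Gamma_0\cap\Delta)=\eu(\Gamma_1\cap\Delta)$ for every face.

{\bf Step 3: One face at a time.} Since $\chi(\Sigma_+)=\chi(\Sigma_-)$, the diagram cut out by $\Gamma_j$ in the complement of $\Delta$ has $\eu$ equal to $-\eu(\Gamma_j\cap\Delta)$. So Lemma \ref{lemma:chords} gives one diagram in $\Delta$ that closes up both outside diagrams to single circles. Install it in both $\alpha_0$ and $\alpha_1$ by Lemma \ref{lemma:giroux}(2). By $(\dagger)$, neither $L(\alpha_j)$ changes, and the other faces are untouched. When this has been done for every face, $\Gamma_0=\Gamma_1$. Then $L(\alpha_0)=L(\alpha_1)$ by Lemma \ref{lemma:giroux}(1).
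\end{proof}

\subsection{Two Legendrian prisms}
\label{sub:prisms}

Let $\Pi$ be the triangular prism. It has two oriented triangles $A=a_1a_2a_3$ and $B=b_1b_2b_3$, whose edges we call {\it rails}, and three {\it rungs} $e_i$, oriented from $a_i$ to $b_i$.

Let $p_0$ be the Legendrian embedding of $\Pi$ whose front is shown in Figure \ref{fig:prism}. The rungs are horizontal and stacked. The two rails at $a_i$ leave it to the left, and those at $b_i$ leave it to the right. Each rail has one cusp, and there are no crossings, so $p_0$ is topologically trivial. We will also use the same picture with the rungs labeled $3,1,2$ from top to bottom. Everything in this subsection holds for both labelings.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.85]
\foreach \s in {-1,1}{
\begin{scope}[xscale=\s]
\draw (1,1) to[out=0,in=180] (2.2,.5) to[out=180,in=0] (1,0)
 to[out=0,in=180] (2.2,-.5) to[out=180,in=0] (1,-1);
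\draw (1,1) to[out=0,in=180] (2,1.4) to[out=0,in=180] (4,0)
 to[out=180,in=0] (2,-1.4) to[out=180,in=0] (1,-1);
\end{scope}}
\foreach \i/\h in {1/1,2/0,3/-1}{
\draw (-1,\h)--(1,\h);
\fill (-1,\h) circle (1.8pt); \fill (1,\h) circle (1.8pt);
\node[above] at (-.8,\h) {\small $a_\i$};
\node[above] at (.8,\h) {\small $b_\i$};
\node[above] at (0,\h) {\small $e_\i$};}
\begin{scope}[xshift=7.6cm]
\draw (0,0)--(.9,0); \fill (0,0) circle (1.8pt);
\node[above] at (.15,0) {\small $a_i$};
\draw (0,0) to[out=180,in=0] (-.6,.3) to[out=180,in=0] (-1.4,-.3) to[out=180,in=0] (-2.2,.3);
\draw (0,0) to[out=180,in=0] (-.6,-.3) to[out=180,in=0] (-1.4,.3) to[out=180,in=0] (-2.2,-.3);
\end{scope}
\end{tikzpicture}
\caption{The front of $p_0$ (left) and a twist at $a_i$ (right).}
\label{fig:prism}
\end{figure}

To {\it twist} at a vertex is to insert two crossings between its two rails, next to the vertex. To {\it stabilize} a rail is to insert a zigzag with two down cusps. We modify each triangle of $p_0$ by twisting at one vertex and stabilizing the opposite rail:
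\begin{align*}
p_+&:\quad\text{twist at $a_1$ and $b_2$, stabilize $a_2a_3$ and $b_3b_1$;}\\
p_-&:\quad\text{twist at $a_2$ and $b_1$, stabilize $a_3a_1$ and $b_2b_3$.}
\end{align*}
For an oriented cycle $\gamma$ and an oriented edge $e$, let $\gamma(e)\in\{0,\pm1\}$ be the coefficient of $e$ in $\gamma$.

\begin{lemma}
\label{lemma:prisms}
The embeddings $p_+$ and $p_-$ are topologically trivial and have the same ribbon. For every cycle $\gamma$,
\[\rot_{p_+}(\gamma)-\rot_{p_-}(\gamma)=2\gamma(e_3).\]
\end{lemma}

\begin{proof}
A twist is undone by a smooth isotopy that turns a small ball around the vertex through one revolution about the rung. This inserts full twists into the three adjacent bands of the ribbon. The two new crossings lower $\tb$ by $2$ for a cycle through both rails, and do not affect a cycle through the rung. So the inserted twists are $+1$ on the rung and $-1$ on each rail. A stabilization is also undone by a local isotopy, which inserts a twist $-1$. Thus both ribbons are obtained from $R_{p_0}$ by inserting $-1$ on all six rails and $+1$ on $e_1$ and $e_2$.

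Twists add no cusps, so only the stabilizations change rotation numbers. The difference is
\begin{equation}
\label{eq:rot}
\big(\gamma(a_2a_3)-\gamma(a_3a_1)\big)+\big(\gamma(b_3b_1)-\gamma(b_2b_3)\big).
\end{equation}
As $\gamma$ is a cycle, each bracket equals $\gamma(e_3)$.
\end{proof}

The key property of $p_\pm$ is that the twisting of $e_3$ cannot be increased. We detect this with a knot. For odd $l,m,n\ge1$, let $K(l,m,n)$ be the pretzel knot whose three twist regions have $l$, $m$ and $n$ crossings, all negative.

\begin{lemma}
\label{lemma:pretzel}
Every Legendrian knot of type $K(l,m,n)$ satisfies
\[\tb+|\rot|\le-(l+m+n)-2.\]
\end{lemma}

\begin{proof}
The skein relation reads $P(L_-)=v^{-2}P(L_+)-v^{-1}zP(L_0)$. Let $T_{2k}$ be the two-strand torus link with antiparallel strands and $2k$ negative crossings. Then $P(T_0)=(v^{-1}-v)/z$ and $P(T_{2k})=v^{-2}P(T_{2k-2})-v^{-1}z$. Hence $d(T_{2k})=-2k-1$.

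We claim that $d(K(l,m,n))=-(l+m+n)-1$. The left-handed trefoil $K(1,1,1)$ has $P=2v^{-2}-v^{-4}+v^{-2}z^2$, as required. Otherwise we may assume by symmetry that $n\ge3$. The strands in each twist region are antiparallel, so
\[P(K(l,m,n))=v^{-2}P(K(l,m,n-2))-v^{-1}zP(T_{l+m}).\]
By induction the first term has lowest degree $-(l+m+n)-1$. The second has lowest degree $-(l+m)-2$, which is larger. This proves the claim, and \eqref{eq:homfly} gives the lemma.
\end{proof}

\begin{proposition}
\label{prop:max}
Let $p$ be a Legendrian embedding of $\Pi$ whose ribbon is that of $p_\pm$ with $k$ extra right-handed full twists in the band along $e_3$. Suppose that $A$ and $B$ have the same rotation numbers for $p$ as for $p_\pm$. Then $k\le0$.
\end{proposition}

\begin{proof}
In the front of $p_\pm$, replace each rung by two nearby strands that cross once. At each end, join the upper strand to the upper rail and the lower strand to the lower rail. The result is a Legendrian knot $K$, which can be drawn in any neighborhood of the graph. It runs once along each rail in the positive direction, and once each way along each rung. So it is homologous to $A+B$ in that neighborhood.

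The three rows of $K$ contain $3$, $3$ and $1$ crossings. All are negative, since the two strands in a row point in opposite directions. Thus $K$ has type $K(3,3,1)$. The six cusps of $p_0$ give four down cusps and two up cusps, and the stabilizations add four down cusps. Therefore
\[\tb(K)=-7-5=-12,\qquad \rot(K)=\tfrac12(8-2)=3.\]

Suppose that $k\ge0$. Perform $k$ full twists along a meridian disk of $e_3$ in the neighborhood of $p_\pm$, and follow them by the ambient isotopy that matches the ribbons. By Lemma \ref{lemma:moser}, this yields a contactomorphism $\psi$ onto a neighborhood of $p$. The knot $\psi(K)$ has $2k$ more crossings in its third row, of the same handedness as before. So it has type $K(3,3,1+2k)$.

Since $K$ crosses the meridian disk algebraically zero times, the twists do not change its linking number with its contact push-off. So $\tb(\psi(K))=-12$. Since $\delta(A)=\delta(B)=0$, we also have $\rot(\psi(K))=3$. Lemma \ref{lemma:pretzel} now gives $-9\le-9-2k$, and so $k=0$.
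\end{proof}

\subsection{The connected sum}
\label{sub:sum}

Take two copies $\Pi,\Pi'$ of the prism. Draw the front of $\Pi$ in $\{z>0\}$ with $e_3$ as its lowest rung. Draw the front of $\Pi'$ directly below it, in $\{z<0\}$, with $e_3'$ as its highest rung. Replace $e_3$ and $e_3'$ by an edge $f$ from $a_3$ to $b_3'$ and an edge $f'$ from $a_3'$ to $b_3$. Draw these without cusps, crossing once at the origin with slopes $-1$ and $+1$. The resulting graph $G$ is trivalent and planar, and has 12 vertices. Define
\[g:\ p_+\text{ above and }p_-\text{ below},\qquad\qquad g':\ p_-\text{ above and }p_+\text{ below}.\]

\begin{lemma}
\label{lemma:same}
The embeddings $g$ and $g'$ are topologically trivial, and have the same ribbon and the same rotation invariant.
\end{lemma}

\begin{proof}
With $p_0$ in both places, the front has one crossing, which is removed by turning the lower half over. So that embedding is trivial. The local isotopies in the proof of Lemma \ref{lemma:prisms} carry both $g$ and $g'$ to it, and insert the same twists into its ribbon.

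For a cycle $\gamma$ of $G$, the expression \eqref{eq:rot} equals $\gamma(f)+\gamma(f')$ in each of the two prisms. These two contributions enter $\rot_g(\gamma)-\rot_{g'}(\gamma)$ with opposite signs, and cancel.
\end{proof}

\subsection{Splitting spheres}
\label{sub:spheres}

Throughout this subsection, $G$ carries an arbitrary Legendrian embedding in the isotopy class of $g$. Fix an oriented cycle $Z$ through $f$ and $f'$. It is an unknot.

A {\it splitting sphere} is a smooth sphere $S$ that meets the graph transversely in exactly two points, $q\in f$ and $q'\in f'$. Its {\it upper} side contains the vertices of $\Pi$, and its {\it lower} side those of $\Pi'$. A {\it closing arc} is a Legendrian arc $c\subset S$ from $q$ to $q'$ along which $\xi$ twists by $-\frac12$ relative to the normal direction of $S$. Here the normal direction at $q$ and $q'$ is taken along the graph. We call $(S,c)$ a {\it splitting}.

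Adding $c$ to the part of the graph on either side of $S$ gives two Legendrian prisms, the {\it upper} and {\it lower summands}. In each, $c$ is part of the third rung. In the same way $Z$ gives two oriented knots $Z^\uparrow$ and $Z^\downarrow$. We say that the splitting has {\it type $(+,-)$} if its upper summand has the ribbon and rotation invariant of $p_+$, and its lower summand has those of $p_-$.

For example, close up a large disk in $\{z=0\}$ to a sphere $S_0$, and let $c_0=\{x=z=0,\ |y|\le1\}$. Along $c_0$ the contact planes turn in the left-handed sense and are tangent to $S_0$ once. So $(S_0,c_0)$ is a splitting for both $g$ and $g'$, and its summands are the prisms we started with. It has type $(+,-)$ for $g$. By Lemma \ref{lemma:prisms}, it does not have type $(+,-)$ for $g'$.

\begin{lemma}
\label{lemma:exists}
Every neighborhood of a splitting sphere contains a splitting sphere with a closing arc.
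\end{lemma}

\begin{proof}
The points $q,q'$ are not singular, since the graph is transverse to $S$. Perturb $S$ so that it is convex, and so that $q$ and $q'$ lie on different leaves, each running from a source to a sink. Slide $\Gamma$ along the leaves until it passes through $q$ and $q'$.

Now $u(q)=u(q')=0$. So $u$ extends to a function that vanishes on the graph and is supported in the given neighborhood. The contact vector field with this Hamiltonian is transverse to $S$, by \eqref{eq:contact}. It is tangent to the graph, because its Hamiltonian vanishes there. Its flow gives an invariant neighborhood $S\times\RR$ that meets the graph in $\{q,q'\}\times\RR$. Legendrian realize an arc from $q$ to $q'$ in $S_+$, as in Subsection \ref{sub:convex}. The new sphere is still a splitting sphere, and the arc is a closing arc.
\end{proof}

\begin{lemma}
\label{lemma:chain}
Any two splitting spheres are joined by a finite sequence of splitting spheres in which consecutive terms are disjoint.
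\end{lemma}

\begin{proof}
Call them $S$ and $S'$. Replacing $S'$ by a parallel copy, we may assume that they meet transversely and away from the graph. We induct on the number of circles in $S\cap S'$. If there are any, then $S'$ contains two innermost disks. One of them, $D$, meets the graph at most once. Surgery on $S$ along $D$ gives two spheres, which can be pushed off $S$ and which meet $S'$ in fewer circles.

Each of the two spheres meets $Z$ an even number of times. If $D$ misses the graph, one of them therefore inherits both punctures of $S$. If $D$ meets the graph, say in $f$, then each inherits one puncture of $S$, and we take the one that inherits the puncture on $f'$. In either case we have a splitting sphere, and the induction applies.
\end{proof}

\begin{lemma}
\label{lemma:sum}
Let an oriented Legendrian knot $Y$ meet a sphere $S$ transversely in two points. Let $c\subset S$ be a closing arc between them, and let $Y_1,Y_2$ be the two resulting knots. Then
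\[\tb(Y)=\tb(Y_1)+\tb(Y_2)+1,\qquad\rot(Y)=\rot(Y_1)+\rot(Y_2).\]
\end{lemma}

\begin{proof}
Choose Seifert surfaces for $Y_1$ and $Y_2$ on the two sides of $S$, meeting $S$ only along $c$, and fitting together to a Seifert surface $F$ for $Y$ that is transverse to $S$. Then $F$ is tangent to $\xi$ at the ends of $c$. Adding up the twisting of $\xi$ relative to $F$ gives $\tb(Y_1)+\tb(Y_2)=\tb(Y)+2(-\frac12)$.

The twisting along $c$ is not an integer, so the orientations of $F$ and $\xi$ agree at exactly one end of $c$. Hence, in the oriented contact planes, $c$ branches off to the left of $Y$ at one end and to the right at the other. The two corners at the first end add $\pi$ to the total turning of $Y_1$ and $Y_2$, and the two at the other end add $-\pi$. The contributions of $c$ itself cancel.
\end{proof}

\begin{proposition}
\label{prop:type}
If one splitting of an embedding has type $(+,-)$, then all of them do.
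\end{proposition}

\begin{proof}
By Lemmas \ref{lemma:chain} and \ref{lemma:exists}, it suffices to compare splittings $(S,c)$ and $(S',c')$ with disjoint spheres, where $(S,c)$ has type $(+,-)$. We assume that $S'$ lies on the lower side of $S$; the other case is symmetric.

The arcs $c$ and $c'$, together with the two arcs of $Z$ between the spheres, form a Legendrian knot $U$. It is a connected summand of the unknot $Z$, so it is an unknot. The two upper summands differ by replacing $c$ with the rest of $U$, which is an unknotted arc in the ball below $S$. Likewise the two lower summands differ by an unknotted arc in the ball above $S'$. So the summands of $(S',c')$ have the ribbons of $p_+$ and $p_-$, up to full twists along the third rung. Cycles that avoid this rung are unchanged.

Apply Lemma \ref{lemma:sum} to $Z^\uparrow(S')$ cut along $S$, and to $Z^\downarrow(S)$ cut along $S'$. With $k=-1-\tb(U)$, we get
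\begin{align*}
\tb Z^\uparrow(S')&=\tb Z^\uparrow(S)-k, & \rot Z^\uparrow(S')&=\rot Z^\uparrow(S)+\rot(U),\\
\tb Z^\downarrow(S')&=\tb Z^\downarrow(S)+k, & \rot Z^\downarrow(S')&=\rot Z^\downarrow(S)-\rot(U).
\end{align*}
So the lower summand of $(S',c')$ has $k$ extra twists, and Proposition \ref{prop:max} gives $k\le0$. Bennequin's inequality for $U$ gives $|\rot(U)|\le k$. Hence $k=\rot(U)=0$. Neither ribbon has changed, and neither has the rotation number of any cycle. Thus $(S',c')$ has type $(+,-)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm:counter}]
By Lemma \ref{lemma:same}, it remains to show that $g$ and $g'$ are not Legendrian isotopic. Suppose that $g_t$ is a Legendrian isotopy from $g$ to $g'$. Each $g_{t_0}$ has a splitting, by Lemma \ref{lemma:exists}. The motion of the graph near the two punctures extends to a contact isotopy. For $t$ near $t_0$, this carries the splitting to a splitting of $g_t$ with Legendrian isotopic summands.

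By Proposition \ref{prop:type}, the property that all splittings of $g_t$ have type $(+,-)$ is therefore locally constant in $t$. The splitting $(S_0,c_0)$ shows that it holds for $g$ and fails for $g'$. This is a contradiction.
\end{proof}

\section{Legendrian simplicity}
\label{sec:simple}

Embeddings with the same oriented ribbon have the same contact framing and the same Thurston--Bennequin numbers. So $G$, which has a $K_4$ minor, is not Legendrian simple in the sense of \cite{LO1}. Further examples come from adding edges, since a Legendrian isotopy restricts to every subgraph.

\begin{proof}[Proof of Theorem \ref{thrm:nonsimple}]
(1) Let $\phi$ be a diffeomorphism of $S^3$, isotopic to the identity, that takes $g$ to $g'$ and is a contactomorphism near the graph. Choose a sphere containing $g(G)$. In a face adjacent to $f$, choose an arc from an interior point of a rail of $\Pi$ to an interior point of a rail of $\Pi'$. After adjusting the sphere, we may take the arc to be Legendrian near its ends. Approximate this arc and its image under $\phi$ by Legendrian arcs, without moving them near the ends.

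Fix a cycle through the new edge. Since $\tb+\rot$ is odd for every Legendrian knot, we can stabilize the two new edges until this cycle has the same $\tb$ and $\rot$ in both embeddings. The enlarged embeddings are then trivial and have the same ribbon. They have the same rotation invariant, because this cycle and the old ones generate the first homology. They are not Legendrian isotopic, because they restrict to $g$ and $g'$.

The only pair of edges that disconnects $G$ is $\{f,f'\}$. So no two edges disconnect the enlarged graph. As it is trivalent, it is 3-connected.

(2) Draw $n$ copies of the front of $G$ side by side, and join consecutive copies by an edge through the unbounded region. Use either $g$ or $g'$ in each copy. By the proof of Lemma \ref{lemma:same}, all $2^n$ embeddings are trivial and have the same ribbon and rotation invariant. Any two of them restrict to $g$ and $g'$ on some copy, so they are not Legendrian isotopic.
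\end{proof}

\end{document}
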